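\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Emergent Gauge Field in Curved Space without Deep Binding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deeply bound chiral pair on a curved surface is known to feel the Gaussian curvature as a magnetic field. In this letter we prove that this effect does not require deep binding, and is not limited to two particles or to two dimensions. For two identical fermions near their first $p$-wave resonance on a closed surface, we determine the entire low-energy spectrum as the interaction range $\eps$ tends to zero. It consists of the levels of two free atoms and those of a molecule with gauge charge $\pm1$. The molecule is present even when the same interaction binds no pair in the plane. Where the two sets of levels cross, they split by an explicit multiple of $[\log(1/\eps)]^{-1/2}$, and this is the optimal rate of convergence. We then show that a cluster of any number of particles with any masses, in any dimension $d\ge2$, moves in an $SO(d)$ gauge field whose strength is the Riemann tensor, and we obtain the accompanying curvature potential. This holds without any gap in the internal spectrum.
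\end{abstract}
\maketitle

Gauge fields often emerge when a fast degree of freedom follows a slow one. The usual derivation relies on an energy gap, which keeps the fast motion in one level. Shi and Zhai \cite{SZ} found a simple geometric example. When two equal masses form a deeply bound state of angular momentum $l$ on a surface of Gaussian curvature $K$, their center of mass moves in the magnetic field $-lK$. The large binding energy supplies the gap and justifies an expansion in the size of the pair. For a shallow $p$-wave state on a sphere, by contrast, their wave functions spread over the sphere and mix different values of $l$. This leaves open whether a gauge field exists near a resonance.

Later work has concentrated on the sphere. Zhang and Ho \cite{ZH} obtained the phase shifts and the energies of deep bound states for a fixed scatterer. Schuh and Luu \cite{SL} and Tononi, Petrov and Lewenstein \cite{TPL} solved the two-body problem with an $s$-wave contact interaction. Gauge fields and curvature potentials are also familiar from quantum mechanics constrained to a submanifold \cite{Maraner,Mitchell}, where the rigorous theory of Refs.~\cite{WT,LT} assumes an isolated transverse level. In the flat plane, the $p$-wave coupling between atoms and molecules is known to be marginal and to run logarithmically \cite{LCG,NMS}. That observation motivates the first part of this work.

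Here we remove the need for a gap. We first treat the $p$-wave resonance on a general surface, where the zero-energy state is not even normalizable (Theorems 1 and 2). We then treat general clusters, allowing bound states at a threshold or inside the continuum (Theorem 3). Throughout, $\cM$ is a fixed smooth closed Riemannian manifold and $\hbar=1$. Pair potentials have the form $\eps^{-2}V(r/\eps)$, where $r$ is the geodesic distance and $V(|y|)$ is a real smooth function of $y$ vanishing for $|y|\ge1$. Thus $\eps$ is the interaction range in units of the size of $\cM$. All estimates are for small $\eps$, with constants $C$ independent of $\eps$, and $\|\cdot\|$ is the $L^2$ norm or the operator norm.

\medskip
{\bf Emergent Gauge Field for Two Fermions at a $p$-Wave Resonance.} Let $\cM$ be an oriented surface, and let $H_0=-\frac12(\Delta_1+\Delta_2)$ act on antisymmetric wave functions. We take $V$ at its first $p$-wave resonance. This means that the regular solution of
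\begin{equation}
-\varphi''-\frac{\varphi'}{r}+\frac{\varphi}{r^2}+V\varphi=0 \label{zero}
\end{equation}
is positive for $r>0$ and can be scaled to equal $1/r$ for $r\ge1$. The Hamiltonian is
\begin{equation}
H_\eps=H_0+V_\eps+U_\eps,\qquad V_\eps=\eps^{-2}V(r/\eps),\qquad U_\eps=-\lambda V_\eps ,
\end{equation}
where $\lambda$ tunes the system across the resonance.

Fix a small length $r_c$ and a smooth cutoff $\chi(r)$, equal to $1$ for $r\le r_c$ and to $0$ for $r\ge2r_c$. Define
\begin{equation}
\phi(r)=n^{-1/2}\eps^{-1}\varphi(r/\eps),\qquad \int\chi^2\phi^2\,r\,dr=1,\qquad \Lambda=\log(1/\eps).
\end{equation}
Then $n=\Lambda+O(1)$ and $r\phi\le C\Lambda^{-1/2}$. As $\eps\to0$ we hold fixed the detuning $\delta=\int U_\eps\phi^2r\,dr$, which can be any real number. Eq.~(\ref{zero}) gives $\int V\varphi^2r\,dr=-\int(\varphi'^2+\varphi^2/r^2)r\,dr<0$. Hence $\lambda$ has the sign of $\delta$, $\lambda=O(\eps^2\Lambda)$, and $|U_\eps|\le C\Lambda$. For $\delta\ge0$ the two fermions have no bound state in the plane. We solve the curved problem in five steps.

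\smallskip
\textit{1. Writing the Kinetic Energy near Coincidence.} For $r<3r_c$ we use the coordinates of Ref.~\cite{SZ}. These are the midpoint $q$ of the geodesic joining the atoms, its length $r$, and its angle $\gamma$ in a local orthonormal frame $(e_1,e_2)$. We write $y=r(\cos\gamma,\sin\gamma)$ and
\begin{equation}
L=-i\partial_\gamma,\qquad \nabla_\mu=\partial_\mu-iLA_\mu,\qquad A_\mu=e_2\cdot D_\mu e_1 ,
\end{equation}
where $D$ is the Levi-Civita derivative, so that the curl of $A$ is $-K$. We absorb a smooth positive factor into the wave function to make the measure $dq\,d\gamma\,r\,dr$. As shown in the appendix,
\begin{equation}
H_0=T-\frac14\nabla^2+\frac{K}{12}(L^2-4)+r^2Q,\qquad T=-\Delta_y=-\partial_r^2-\frac1r\partial_r+\frac{L^2}{r^2}. \label{H0}
\end{equation}
Here $Q$ is a second-order differential operator in $(q,\gamma)$ alone, with coefficients smooth up to $r=0$.

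For a function $f(q,\gamma)$ with $L^2f=f$, define
\begin{equation}
Jf=f\chi\phi,\qquad H_{\rm m}=\frac14(-i\partial-LA)^2-\frac K4+\delta , \label{Hm}
\end{equation}
where $(-i\partial-LA)^2=-\nabla^2$ is the covariant Laplacian. The map $J$ is an isometry, and $H_{\rm m}$ will turn out to be the Hamiltonian of the molecule. Exchanging the atoms sends $\gamma$ to $\gamma+\pi$, so only odd $L$ occur. For odd $u$ we shall often use
\begin{equation}
\|u/r\|\le\|Lu/r\|\le\|\partial_yu\|,\qquad \|J^\dagger u\|\le C\Lambda^{-1/2}\|u/r\| . \label{hardy}
\end{equation}
The first bound holds over any region $r<\text{const}$, and the second involves only $r<2r_c$.

\smallskip
\textit{2. Extracting the Molecular Amplitude.} The following estimate takes the place of a gap. There is a constant $c$ such that $\|\psi\|_\eps^2:=\la\psi,(H_\eps+c)\psi\ra\ge\|\psi\|^2$, and every state of finite energy can be written in the region $r<2r_c$ as
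\begin{equation}
\psi=Ja+v,\qquad \|a\|+\|v/r\|+\|\nabla\psi\|\le C\|\psi\|_\eps . \label{split}
\end{equation}

By density it suffices to prove this for smooth $\psi$. Choose smooth functions of $r$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $r\le2r_c$ and $\chi_1=0$ for $r\ge3r_c$. Put $\xi=\chi_1\psi$. Integrating by parts with Eq.~(\ref{zero}) gives
\begin{equation}
S:=\la\xi,(T+V_\eps)\xi\ra=\|\phi\,\partial_r(\xi/\phi)\|^2+\|(L^2-1)^{1/2}\xi/r\|^2 . \label{S}
\end{equation}
Write the $L^2=1$ part of $\xi/\phi$ as $a(q,\gamma)+k(q,\gamma,r)$, with $k=0$ at $r=\eps$. Integration by parts and the Schwarz inequality give the Hardy inequalities
\begin{equation}
\int_\eps^\infty\frac{|k|^2}{r^3}\,dr\le\int_\eps^\infty\frac{|\partial_rk|^2}{r}\,dr,\qquad
\int_0^\eps|k|^2r\,dr\le\int_0^\eps|\partial_rk|^2r^3\,dr .
\end{equation}
Now $\varphi=1/r$ for $r\ge1$, and $\varphi/r$ lies between positive constants for $r\le1$. Therefore $\|k\phi/r\|^2\le CS$. The last term of Eq.~(\ref{S}) controls the components with $|L|\ge3$, so $\|(\xi-a\phi)/r\|^2\le CS$.

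For $r<2r_c$ we have $v=\xi-a\phi+a(1-\chi)\phi$, and hence $\|v/r\|\le CS^{1/2}+C\Lambda^{-1/2}\|a\|$. Also $a=J^\dagger\psi-J^\dagger v$. Combining these with Eq.~(\ref{hardy}) yields
\begin{equation}
\|a\|\le2\|\psi\|+C\Lambda^{-1/2}S^{1/2},\qquad \|v/r\|\le C(S^{1/2}+\|\psi\|). \label{av}
\end{equation}
Since $\int_0^\eps\phi^2r\,dr\le C/\Lambda$, the detuning obeys
\[
|\la\psi,U_\eps\psi\ra|\le C\|a\|^2+C\Lambda\eps^2\|v/r\|^2\le C\|\psi\|^2+CS/\Lambda .
\]
The last two terms of $H_0$ in Eq.~(\ref{H0}) contribute at most $C(r_c^2\|\nabla\xi\|^2+\|L\xi\|^2+\|\xi\|^2)$, with $C$ independent of $r_c$. Moreover, Eq.~(\ref{S}) gives $\|L\xi\|^2\le\|\xi\|^2+9r_c^2S$. The piece $\chi_2\psi$ has nonnegative energy, and the localization formula \cite{CFKS} costs only $C\|\psi\|^2$. Fixing $r_c$ small enough, we obtain
\[
\la\psi,H_\eps\psi\ra\ge\tfrac12S+\tfrac18\|\nabla\xi\|^2-C\|\psi\|^2 .
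\]
With Eq.~(\ref{av}) this proves Eq.~(\ref{split}).

We enlarge $c$ so that $c\ge1$ and $H_{\rm m}+c\ge1$. The inverses of $H_\eps+c$, $H_0+c$ and $H_{\rm m}+c$ are denoted by $G_\eps$, $G_0$ and $G_{\rm m}$. By elliptic regularity the last two map $L^2$ boundedly into the Sobolev space $H^2$.

\smallskip
\textit{3. Propagating the Molecule.} Let $B=H_\eps J-JH_{\rm m}$. Eqs.~(\ref{zero}) and (\ref{H0}) give
\[
Bf=(U_\eps-\delta)Jf+f\,[T,\chi]\phi+r^2QJf .
\]
The definition of $\delta$ means that $J^\dagger(U_\eps-\delta)J=0$. Using $r\phi\le C\Lambda^{-1/2}$, and recalling that $U_\eps$ vanishes for $r>\eps$, we find
\begin{equation}
\|rBf\|\le C\Lambda^{-1/2}\|f\|_{H^2},\qquad \|J^\dagger Bf\|\le C\Lambda^{-1}\|f\|_{H^2}. \label{B1}
\end{equation}
Since $\la\psi,Bf\ra=\la a,J^\dagger Bf\ra+\la v/r,rBf\ra$, Eq.~(\ref{split}) implies
\begin{equation}
\|G_\eps^{1/2}Bf\|\le C\Lambda^{-1/2}\|f\|_{H^2},\qquad
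\|G_\eps J-JG_{\rm m}\|=\|G_\eps BG_{\rm m}\|\le C\Lambda^{-1/2}. \label{B2}
\end{equation}

\smallskip
\textit{4. Including the Unbound Atoms.} Take unit vectors $F,F'$ and put $\psi=G_\eps F$ and $u=G_0F'$. Then $\|\psi\|_\eps\le1$ and $\|u\|_{H^2}\le C$. In this step $\simeq$ denotes equality up to $C\Lambda^{-1/2}$, uniformly in $F$ and $F'$. The resolvent identity reads
\begin{equation}
\la F',(G_\eps-G_0)F\ra=-(1-\lambda)\la u,V_\eps\psi\ra . \label{resid}
\end{equation}
Insert $\psi=Ja+v$. The region $r<\eps$ has volume $O(\eps^2)$, and $H^1\subset L^4$ in four dimensions. Thus Eq.~(\ref{hardy}) and H\"older's inequality give $\|u/r\|_{r<\eps}\le C\eps^{1/2}$. Because $|V_\eps|\le C/r^2$, it follows that $\la u,V_\eps v\ra\simeq0$.

For the other part we use $-V_\eps Ja=TJa-a[T,\chi]\phi$, $\|Tu\|\le C$ and $\|a-J^\dagger\psi\|\le C\Lambda^{-1/2}$. With $b=J^\dagger\psi$, this gives
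\[
-\la u,V_\eps\psi\ra\simeq\la Tu,Jb\ra
=\Big\la F'-cu+\tfrac14\nabla^2u-\tfrac K{12}(L^2-4)u-r^2Qu,\;Jb\Big\ra .
\]
Only $F'$ survives. The terms with $c$ and $K$ are small by Eq.~(\ref{hardy}), since $L^2Jb=Jb$. The last term is small because $\|Qu\|\le C$ and $\|r^2Jb\|\le C\Lambda^{-1/2}$. Finally, $\nabla$ commutes with $J$ and $J^\dagger$, and $\nabla u$ is again odd, so
\[
|\la\nabla^2u,Jb\ra|=|\la J^\dagger\nabla u,J^\dagger\nabla\psi\ra|\le C\Lambda^{-1/2}\|\partial_y\nabla u\|\,\|\nabla\psi\|\simeq0 .
\]
By Eq.~(\ref{B2}), the right side of Eq.~(\ref{resid}) is therefore $\simeq\la F',JJ^\dagger G_\eps F\ra\simeq\la F',JG_{\rm m}J^\dagger F\ra$.

To read off the spectrum, write $G_0+JG_{\rm m}J^\dagger=XX^\dagger$ with the row $X=(G_0^{1/2},JG_{\rm m}^{1/2})$. Its nonzero eigenvalues are those of $X^\dagger X$. By Eq.~(\ref{hardy}), $X^\dagger X=G_0\oplus G_{\rm m}+O(\Lambda^{-1/2})$. The min-max principle completes the proof of our first result.

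\smallskip
\noindent\textbf{Theorem 1.} \textit{On every closed oriented surface, and for every real $\delta$,}
\begin{equation}
\big\|(H_\eps+c)^{-1}-(H_0+c)^{-1}-J(H_{\rm m}+c)^{-1}J^\dagger\big\|\le\frac{C}{\sqrt{\log(1/\eps)}} .
\end{equation}
\textit{For each fixed $k$, the $k$th eigenvalues of $H_\eps$ and of $H_0\oplus H_{\rm m}$, counted with multiplicity, differ by $O(\Lambda^{-1/2})$.}

\smallskip
Thus a molecule in the magnetic field $\mp K$ exists on both sides of the resonance. Apart from $\delta$, its Hamiltonian is independent of the interaction.

\smallskip
\textit{5. Resolving the Atom-Molecule Crossings.} Let $e$ be an eigenvalue of $H_0\oplus H_{\rm m}$. Let $u_j$ and $f_i$ be orthonormal bases of the corresponding eigenspaces of $H_0$ and $H_{\rm m}$, one of which may be empty. Each $u_j$ is smooth and odd in $y$, so $u_j=r\tau_j(q,\gamma)+O(r^3)$ with $L^2\tau_j=\tau_j$. Define the coupling matrix
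\begin{equation}
g_{ij}=2\int dq\,d\gamma\;f_i^*\,\tau_j . \label{g}
\end{equation}
Take a smooth $\Theta(s)$, equal to $0$ for $s\le0$ and to $1$ for $s\ge\frac12$, and put $\tilde u_j=\Theta\big(\log(r/\eps)/\Lambda\big)u_j$. This state vanishes within the range of the interaction. Only $T$ contains derivatives in $r$, so
\[
(H_\eps-e)\tilde u_j=-\Big(\frac{2\Theta'}{\Lambda}+\frac{\Theta''}{\Lambda^2}\Big)\frac{\tau_j}{r}+O(r)\qquad(\eps<r<\sqrt\eps),
\]
and the left side vanishes elsewhere. Its norm is $O(\Lambda^{-1/2})$. Integrating over $r$, and using Eq.~(\ref{B1}) for the last entry, we obtain
\begin{equation}
\begin{gathered}
\la Jf_i,(H_\eps-e)\tilde u_j\ra=-n^{-1/2}g_{ij}+O(\eps),\\
\la\tilde u_i,(H_\eps-e)\tilde u_j\ra=O(\eps),\qquad
\la Jf_i,(H_\eps-e)Jf_j\ra=O(\Lambda^{-1}).
\end{gathered}\label{ritz}
\end{equation}
By Eq.~(\ref{hardy}), the trial states $Jf_i$ and $\tilde u_j$ are orthonormal up to $O(\Lambda^{-1/2})$.

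We pass to the true levels by an argument of Kato-Temple type \cite{Kato}. Let $\Pi$ be the spectral projection of $H_\eps$ on a small fixed interval around $e$. By Theorem 1, its rank equals the number of trial states. Each trial state $\xi$ satisfies $\|G_\eps^{1/2}(H_\eps-e)\xi\|\le C\Lambda^{-1/2}$, by Eq.~(\ref{B2}) or the bound just found. On the range of $1-\Pi$, the operators $(H_\eps+c)(H_\eps-e)^{-p}$ with $p=1,2$ are uniformly bounded. Hence $\|(1-\Pi)\xi\|^2$ and $\la\xi',(H_\eps-e)(1-\Pi)\xi\ra$ are $O(\Lambda^{-1})$ for all trial states $\xi,\xi'$. The projected states therefore form a basis of the range of $\Pi$. Projection changes the matrix (\ref{ritz}) by $O(\Lambda^{-1})$. So does orthonormalization, because the matrix is itself $O(\Lambda^{-1/2})$. Diagonalizing it gives the following result.

\smallskip
\noindent\textbf{Theorem 2.} \textit{The eigenvalues of $H_\eps$ that tend to $e$ include one pair}
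\begin{equation}
e\pm\frac{\sigma}{\sqrt{\log(1/\eps)}}+O\Big(\frac1{\log(1/\eps)}\Big)
\end{equation}
\textit{for each nonzero singular value $\sigma$ of the matrix (\ref{g}). All the others equal $e+O(\Lambda^{-1})$. If $e$ is not an eigenvalue of $H_0$, the normalized eigenfunctions are $f\chi\phi+O(\Lambda^{-1/2})$ in norm, with $H_{\rm m}f=ef$.}

\smallskip
On the unit sphere the $f_i$ are the monopole harmonics \cite{WY} of charge $\pm1$, with energies $\delta+[j(j+1)-2]/4$ for $j\ge1$. At $\delta=2$ the six molecular states with $j=1$ meet the three free states of energy $2$, which are the components of $\mathbf r_1\times\mathbf r_2$. The normalized radial factor of these free states is $\frac{\sqrt3}2\sin r$, so $g$ has three singular values $\sqrt3$. Up to $O(\Lambda^{-1})$, the nine states form triplets at $2$ and $2\pm\sqrt{3/\Lambda}$. In particular, the eigenvalue estimate of Theorem 1 cannot be improved.

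\smallskip
\textit{Why No Gap Is Needed.} The $1/r$ tail of the resonant state gives equal probability to every decade of separation between $\eps$ and the size of the surface. Only the last few decades distort the relative motion, and they carry a fraction $O(1/\Lambda)$ of the probability. At all smaller separations the pair is parallel transported in the same way. This reconciles Theorem 2 with the distorted shallow wave functions of Ref.~\cite{SZ}.

\medskip
{\bf Non-Abelian Gauge Field for a General Cluster.} We now let $\cM$ have any dimension $d\ge2$, and consider $N\ge2$ particles with masses $m_a$ and total mass $M$,
\begin{equation}
H_\eps=-\sum_a\frac{\Delta_a}{2m_a}+\eps^{-2}\sum_{a<b}V_{ab}\big({\rm dist}(x_a,x_b)/\eps\big).
\end{equation}
Identical particles may be bosons or fermions, and all operators are restricted to the corresponding sector. We regard the cluster as a system close to the diagonal of $\cM^N$, so the expansion of its kinetic energy is of the type studied by Mitchell \cite{Mitchell}. For $N\ge3$, curvature also changes the distances between the particles, and this contributes at the same order.

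\smallskip
\textit{The Gauge Field and the Curvature Potential.} A configuration near the diagonal is uniquely written as $x_a=\exp_q(\eps y_a)$ with $\sum_am_ay_a=0$ and $\eps y_a$ small. The internal momenta obey $\sum_ap_a=0$ and $[y_a^i,p_b^j]=i\delta^{ij}(\delta_{ab}-m_b/M)$. With $r_{ab}=|y_a-y_b|$, the flat internal Hamiltonian and angular momentum are
\[
h=\sum_a\frac{p_a^2}{2m_a}+\sum_{a<b}V_{ab}(r_{ab}),\qquad L_{ij}=\sum_a(y_a^ip_a^j-y_a^jp_a^i).
\]
Indices refer to an orthonormal frame $e_i$, and repeated frame indices are summed. The derivative in $q$ that parallel transports all the $y_a$, and its field strength, are
\begin{equation}
\nabla_\mu=\partial_\mu+\tfrac i2(e_i\cdot D_\mu e_j)L_{ij},\qquad i[\nabla_\mu,\nabla_\nu]=-\tfrac12R_{ij\mu\nu}L_{ij}. \label{F}
\end{equation}
Our convention for the Riemann tensor is $R_{1212}=K$ on a surface. With $\mathcal R$ the scalar curvature, define at each $q$
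\begin{equation}
w=\frac{R_{ikjl}}6\bigg[\sum_a\frac{p_a^iy_a^ky_a^lp_a^j}{m_a}-\sum_{a<b}\frac{V_{ab}'(r_{ab})}{r_{ab}}\,y_a^iy_b^ky_a^jy_b^l\bigg]
-\frac{\mathcal R}{12}\bigg[\sum_a\frac1{m_a}+\frac{N-2}M\bigg]. \label{w}
\end{equation}

A function $\Phi(q,y)$ defines a wave function $\cJ\Phi$ on $\cM^N$ as follows. We multiply it by a cutoff $\chi(\eps|y|)$, where $|y|^2=\sum_am_a|y_a|^2$ and $0\le\chi\le1$, and divide by the square root of the Jacobian of $(q,y)\mapsto x$. Thus $\|\cJ\|\le1$ and $\|\cJ\Phi\|\to\|\Phi\|$. The appendix shows that
\begin{equation}
\Big\|H_\eps\cJ\Phi-\cJ\Big(\frac h{\eps^2}-\frac{\nabla^2}{2M}+w\Big)\Phi\Big\|\le C\big\|\min(1,\eps\la y\ra)\,\cD\Phi\big\|, \label{exp}
\end{equation}
where $\la y\ra=(1+|y|^2)^{1/2}$ and
\[
\cD\Phi=\sum_{j+k\le2}\la y\ra^k|\nabla^j\partial_y^k\Phi|+\la y\ra^2\,1_Z|\Phi| .
\]
Here $Z$ is the set on which some $r_{ab}\le2$.

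Let $E$ be an eigenvalue of $h$, with eigenspace $\cE$ and projection $P$. We call $E$ \textit{admissible} if $\cE$ is finite dimensional and every $\varphi\in\cE$ satisfies
\begin{equation}
\la y\ra^k\partial_y^k\varphi\in L^2\quad(k\le2),\qquad \la y\ra^2\varphi\in L^2(Z). \label{adm}
\end{equation}
By local elliptic estimates, Eq.~(\ref{adm}) holds whenever $|\varphi|^2$ has a finite fourth moment. The following cases are admissible.

(i) Any discrete eigenvalue. Its eigenfunctions decay exponentially, and the reduced resolvent $(h-E)^{-1}(1-P)$ preserves exponential decay at a sufficiently small rate \cite{CT}.

(ii) Any eigenvalue that is not a threshold, even if it lies in the continuum. Such eigenvalues have finite multiplicity and exponentially decaying eigenfunctions \cite{PSS,FH}.

(iii) Any normalizable zero-energy level of a pair, that is, $l\ge2$ for $d=2$ and $l\ge1$ for $d=3$. The centrifugal barrier allows only finitely many partial waves. Each is a pure power outside the range of $V$, and $Z$ is bounded, so Eq.~(\ref{adm}) follows from $\varphi\in L^2$.

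Since $h$ is $O(d)$ invariant, $\nabla$ commutes with $P$. Functions $f(q,y)$ with $Pf=f$ are center-of-mass wave functions with $\dim\cE$ components. They obey $\|\cD f\|\le C\|f\|_{H^2}$, where the Sobolev norm refers to $q$. We now write $J$ for the restriction of $\cJ$ to these functions, and define
\begin{equation}
H_{\rm c}=-\frac{\nabla^2}{2M}+PwP,\qquad \hat H_\eps=H_\eps-\frac E{\eps^2}. \label{Hc}
\end{equation}
The potential $PwP$ is a smooth Hermitian matrix, so $H_{\rm c}$ has a complete set of smooth eigenfunctions.

\smallskip
\textit{Eliminating the Other Internal States.} Let $H_{\rm c}f=ef$. The only obstacle to $Jf$ being an approximate eigenstate is the term $(1-P)wf$, which is of order one. Without a gap we cannot invert $h-E$ to remove it. We use an approximate inverse, an idea borrowed from the gapless adiabatic theorem of Avron and Elgart \cite{AE}.

The function $(1-P)wf$ is orthogonal to the kernel of $h-E$, so it lies in the closure of the range. Smooth compactly supported functions form a core for $h$. Hence, for any $\eta>0$, there is such a function $f_1(q,y)$, independent of $\eps$, with
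\[
\|(h-E)f_1+(1-P)wf\|\le\eta .
\]
Apply Eq.~(\ref{exp}) to $\Phi=f+\eps^2f_1$. Its right side tends to zero by dominated convergence, and therefore
\begin{equation}
\limsup_{\eps\to0}\big\|(\hat H_\eps-e)\cJ(f+\eps^2f_1)\big\|\le\eta . \label{quasi}
\end{equation}
Integrating the Schr\"odinger equation gives $\|e^{-it\hat H_\eps}Jf-e^{-ite}Jf\|\le\eta|t|+o(1)$ for bounded $t$. We now let $\eta\to0$, and extend the result to all $f$ by linearity and density. Orthonormal eigenfunctions give asymptotically orthonormal states in Eq.~(\ref{quasi}), so the spectral theorem also supplies the corresponding number of eigenvalues of $\hat H_\eps$ near $e$.

If $E$ is discrete, we can make the usual choice $f_1=-(h-E)^{-1}(1-P)wf$ for every $f$. By (i) and elliptic estimates, $\|\cD f_1\|\le C\|f\|_{H^2}$. The map $\tilde Jf=\cJ(f+\eps^2f_1)$ then satisfies
\begin{equation}
\|\tilde J-J\|\le C\eps^2,\qquad \|(\hat H_\eps\tilde J-\tilde JH_{\rm c})f\|\le C\eps\|f\|_{H^2}. \label{inter}
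\end{equation}
Integration in time now gives an error of order $\eps(1+|t|)$. Eq.~(\ref{inter}) also gives $(\hat H_\eps\pm i)^{-1}J=J(H_{\rm c}\pm i)^{-1}+O(\eps)$.

Suppose finally that $E$ is discrete and lowest, so that $h\ge E+\Gamma(1-P)$ with $\Gamma>0$. The appendix shows that
\begin{equation}
\eps^2\hat H_\eps+\Gamma JJ^\dagger\ge\Gamma/2 . \label{coarse}
\end{equation}
For a unit vector $F$, put $\psi=(\hat H_\eps-i)^{-1}F-\tilde J(H_{\rm c}-i)^{-1}J^\dagger F$. By Eq.~(\ref{inter}), $\|\psi\|$ and $\|\hat H_\eps\psi\|$ are bounded. The adjoint of the resolvent relation above, together with $J^\dagger J=1+O(\eps)$, gives $\|J^\dagger\psi\|\le C\eps$. Eq.~(\ref{coarse}) then forces $\|\psi\|\le C\eps$. We have proved the following.

\smallskip
\noindent\textbf{Theorem 3.} \textit{Let $E$ be admissible, and let $H_{\rm c}$ be given by Eqs.~(\ref{F}), (\ref{w}) and (\ref{Hc}).}

\textit{(a) For every $f=Pf$ in $L^2$, uniformly on bounded time intervals,}
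\begin{equation}
\lim_{\eps\to0}\big\|e^{-it\hat H_\eps}Jf-Je^{-itH_{\rm c}}f\big\|=0 . \label{dyn}
\end{equation}
\textit{An eigenvalue of $H_{\rm c}$ of multiplicity $k$ is approached by at least $k$ eigenvalues of $\hat H_\eps$.}

\textit{(b) If $E$ is discrete, the norm in Eq.~(\ref{dyn}) is at most $C\eps(1+|t|)\|f\|_{H^2}$.}

\textit{(c) If $E$ is discrete and lowest, then $\|(\hat H_\eps-i)^{-1}-J(H_{\rm c}-i)^{-1}J^\dagger\|\le C\eps$. Thus $H_{\rm c}$ accounts for all levels of $\hat H_\eps$ in any bounded window.}

\smallskip
\textit{Special Cases.} On a surface, Eq.~(\ref{F}) is the magnetic field $-lK$, with $l$ now the total internal angular momentum of the cluster. For $d\ge3$ the field is in general non-Abelian. For $d=3$ the Riemann tensor is determined by the Ricci tensor. If $\cE$ is a single multiplet with spin operators $S_i$, the Wigner-Eckart theorem then reduces $PwP$ to a linear combination of $\mathcal R$ and ${\rm Ric}_{ij}S_iS_j$.

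For a pair, $y_1$ and $y_2$ are parallel and the term with $V'$ vanishes. With $\mu$ the reduced mass, Eq.~(\ref{w}) becomes
\begin{equation}
w=\frac1{24}\Big(\frac1\mu-\frac3M\Big)R_{ikjl}L_{ik}L_{jl}-\frac{\mathcal R}{12\mu}.
\end{equation}
On a surface this equals $K[(l^2-1)/(6\mu)-l^2/(2M)]$. For $M\to\infty$ it reproduces the shift found by Zhang and Ho \cite{ZH}. For unit masses it agrees with the separate calculation in Eq.~(\ref{H0}), and at $l=0$ it gives the shift $-1/3$ on the unit sphere found in Ref.~\cite{TPL}.

\medskip
{\bf Concluding Remarks.} First, the gauge field of Ref.~\cite{SZ} survives the closing of the gap. Theorem 1 covers the first $p$-wave resonance of fermions on a surface, and Theorem 3 covers the zero-energy states of all higher partial waves. In both cases the state has almost all of its probability at separations much smaller than the size of the space, and this is enough.

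Second, the results suggest a spectroscopic test in a shell-shaped trap. As $\delta$ is swept through a $p$-wave resonance, a family of monopole levels passes through the free levels, with the avoided crossings of Theorem 2. The convergence is only logarithmic, so the $O(1/\Lambda)$ corrections can be appreciable in practice. We have also assumed smooth finite-range forces that depend on the geodesic distance. A finite shell thickness, or forces that depend on the embedding, can add terms that we have not treated.

\section{Appendix}

\textit{Derivation of Eq.~(\ref{H0}).} Let $X_1$ and $X_2$ be the components of $\nabla$ along and across the geodesic, and let $\omega_1,\omega_2,\omega_3$ be the forms dual to $X_1,X_2,\partial_\gamma$. Let $\alpha(t)$ and $\beta(t)$ solve the Jacobi equation $z''+K(t)z=0$ along the geodesic, with $t=0$ at $q$ and
\[
\alpha=1-\tfrac12Kt^2+O(t^3),\qquad \beta=t-\tfrac16Kt^3+O(t^4).
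\]
A subscript $\pm$ denotes the value at $t=\pm r/2$. The atoms are displaced by $\omega_1\pm dr/2$ along the geodesic and by $\alpha_\pm\omega_2+\beta_\pm\omega_3$ across it. Hence, exactly,
\[
ds^2=\tfrac12dr^2+2\omega_1^2+\sum_\pm(\alpha_\pm\omega_2+\beta_\pm\omega_3)^2 .
\]
The volume element is $\rho\,dr\,d\gamma\,dq$, where $\rho=\alpha_-\beta_+-\alpha_+\beta_-=r-Kr^3/6+O(r^5)$ is odd in $r$. Inverting the metric gives the kinetic energy density
\[
|\partial_r\psi|^2+\tfrac14|X_1\psi|^2+\frac1{2\rho^2}\sum_\pm|\beta_\pm X_2\psi-\alpha_\pm\partial_\gamma\psi|^2 .
\]
The sums over $\pm$ are even in $r$, and we find
\[
\frac{\sum\beta_\pm^2}{2\rho^2}=\frac14+O(r^2),\qquad \frac{\sum\alpha_\pm\beta_\pm}{2\rho^2}=O(r^2),\qquad \frac{\sum\alpha_\pm^2}{2\rho^2}=\frac1{r^2}+\frac K{12}+O(r^2).
\]
Multiplying the wave function by $\kappa=(\rho/r)^{1/2}=1-Kr^2/12+O(r^4)$ changes the measure to $r\,dr\,d\gamma\,dq$. It also adds the potential $-\kappa^{-1}T\kappa+O(r^2)=-K/3+O(r^2)$. Every remainder is $r^2$ times a smooth function of $(q,\gamma,r)$, which proves Eq.~(\ref{H0}).

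\smallskip
\textit{Derivation of Eq.~(\ref{exp}).} Put $Y_a=\eps y_a$ and $(R_a)_{ij}=R_{ikjl}Y_a^kY_a^l$. The Jacobi equation along $\exp_q(tY_a)$ gives, in a parallel frame,
\[
dx_a=dq+DY_a-R_a\big(\tfrac12dq+\tfrac16DY_a\big)+O(|Y|^3).
\]
Since $\sum_am_aDY_a=0$, the metric $\sum_am_a|dx_a|^2$ is
\[
M|dq|^2+\sum_am_a|DY_a|^2-\sum_am_a\Big(dq\cdot R_adq+\tfrac43\,dq\cdot R_aDY_a+\tfrac13\,DY_a\cdot R_aDY_a\Big)+O(|Y|^3).
\]
The first two terms form a reference metric, whose kinetic operator is $-\nabla^2/(2M)+\eps^{-2}\sum_ap_a^2/(2m_a)$. On inverting the full metric, the term $DY_a\cdot R_aDY_a$ gives the first term of Eq.~(\ref{w}).

Taking the trace of the correction gives the volume density relative to the reference metric,
\[
\rho=1-\frac12\sum_a\Big[\frac{m_a}M+\frac13\Big(1-\frac{m_a}M\Big)\Big]{\rm Ric}(Y_a,Y_a)+O(|Y|^3).
\]
Absorbing $\rho^{1/2}$ into the wave function adds the potential $\frac14\Delta_Y\rho|_{Y=0}+O(|Y|)$, where $\Delta_Y$ is the internal Laplacian of the reference metric. Since $\Delta_Y(Y_a^iY_a^j)=2\delta^{ij}(1/m_a-1/M)$, this gives the last term of Eq.~(\ref{w}).

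The standard expansion of the distance in normal coordinates is
\[
{\rm dist}(x_a,x_b)^2=|Y_a-Y_b|^2-\tfrac13R_{ikjl}Y_a^iY_b^kY_a^jY_b^l+O(|Y|^5).
\]
The remainder is smooth and vanishes to second order at $Y_a=Y_b$, so it is $O(|Y|^3|Y_a-Y_b|^2)$. Expanding $V_{ab}$ gives the middle term of Eq.~(\ref{w}), with an error $\eps^{-2}O(|Y|^3)$ supported in $Z$.

The other neglected terms have the forms
\[
O(|Y|^3)\partial_Y^2,\quad O(|Y|^2)\partial_Y,\quad O(|Y|^2)\nabla\partial_Y,\quad O(|Y|^2)\nabla^2,\quad O(|Y|)\nabla,\quad O(|Y|).
\]
Because $|Y|\partial_Y=|y|\partial_y$, each error acting on $\Phi$ is bounded by $C|Y|\,\cD\Phi$, and $|Y|\le2r_c$ on the support of the cutoff. Terms with derivatives of the cutoff are bounded by $C\,\cD\Phi$ and are supported in $|Y|\ge r_c$. This proves Eq.~(\ref{exp}).

\smallskip
\textit{Proof of Eq.~(\ref{coarse}).} Fix $\eta>0$. Every configuration lies in a set $\Omega^N$, where $\Omega$ is a union of at most $N$ small balls with disjoint closures. We map these balls to separated regions of $\mathbb R^d$, distorting the metric and the distances within each ball by a factor between $1-\eta$ and $1+\eta$. For small $\eps$, particles in different balls do not interact in either space. The sets $\Omega^N$ are permutation invariant, and finitely many of them cover $\cM^N$.

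Choose a smooth, permutation-invariant partition $\sum_j\zeta_j^2=1$, independent of $\eps$. We take $\zeta_0=1$ near the diagonal, supported in a tube so thin that $\chi=1$ there and the same distortion bounds hold relative to the reference metric and to $|Y_a-Y_b|$. Every other $\zeta_j$ is supported in one of the sets $\Omega^N$. We transfer each $\zeta_j\psi$ unitarily to its model space and call the result $\psi_j$. This preserves the statistics.

Localization and the volume factors change the expectation of $\eps^2H_\eps$ by $O(\eps^2)\|\psi\|^2$. The distortions change the kinetic energy by a factor $1+O(\eta)$, and the potential energy by $O(\eta)\|\psi\|^2$, since $rV_{ab}'(r)$ is bounded. Dropping the center-of-mass kinetic energy, and using the boundedness of $V_{ab}$, we obtain
\[
\la\psi,\eps^2H_\eps\psi\ra\ge(1-C\eta)\sum_j\la\psi_j,h\psi_j\ra-\big(C\eta+o(1)\big)\|\psi\|^2 ,
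\]
with $C$ independent of $\eta$. For $j\ne0$, the function $\psi_j$ is supported in $|y|\ge c_\eta/\eps$ for some $c_\eta>0$. As $P$ has finite rank in $y$, it follows that $\|P\psi_j\|=o(1)\|\psi\|$. For the same reason $\|P\psi_0-J^\dagger\psi\|=o(1)\|\psi\|$. The inequality $h\ge E+\Gamma(1-P)$ now gives
\[
\la\psi,\eps^2H_\eps\psi\ra\ge\big(E+\Gamma-C\eta-o(1)\big)\|\psi\|^2-\Gamma\|J^\dagger\psi\|^2 .
\]
Taking first $\eta$ and then $\eps$ small proves Eq.~(\ref{coarse}).

\end{document}
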